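\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lemat}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}

\title{Exponential bounds for embeddings of Fourier algebras of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the Fourier algebra $A(\Gamma)\cong L^1(\widehat\Gamma)$ of a discrete abelian group $\Gamma$. We estimate the norms of injective algebra homomorphisms $A(G)\to A(\Gamma)$, where $G$ is a finite abelian group. Compact groups carry their Haar probability measure, logarithms are to the base $2$, and $q=p^\alpha$, $\alpha\ge1$, always denotes a power of a prime $p$.

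Let $r_q(\Gamma)\le\infty$ be the supremum of those $n$ for which $\Gamma$ contains a copy of $\Z_q^n$. Put $e_q(G,\Gamma)=r_q(G)-r_q(\Gamma)$ if $r_q(G)>r_q(\Gamma)$, and $e_q(G,\Gamma)=0$ otherwise. Define
$$
\delta(G,\Gamma)=\max_q e_q(G,\Gamma),\qquad \ind(G,\Gamma)=\prod_q p^{\,e_q(G,\Gamma)} .
$$
The second number is the least index of a subgroup of $G$ which embeds in $\Gamma$ (Lemma \ref{groups}). We prove

\begin{thm}\label{main}
Let $G$ be a finite abelian group and $\Gamma$ an arbitrary discrete abelian group. Every injective algebra homomorphism $T:A(G)\to A(\Gamma)$ satisfies
$$
\|T\|\ge 2^{\,\delta(G,\Gamma)/44}.
$$
If $m\Gamma=0$ for an integer $m\ge2$, then also
$$
\|T\|\ge \ind(G,\Gamma)^{1/(88\log m)} .
$$
Conversely, if $|\Gamma|\ge|G|$, there is such a homomorphism with $\|T\|\le\ind(G,\Gamma)^{1/2}$.
\end{thm}

In particular, if $\Gamma$ is infinite and $r=r_q(\Gamma)\le n$, then the infimum $\Phi(n)$ of the norms of embeddings $A(\Z_q^n)\to A(\Gamma)$ satisfies
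$$
2^{(n-r)/44}\le \Phi(n)\le q^{(n-r)/2}.
$$
So the true growth is exponential, and no bound on the exponent of $\Gamma$ is needed. For general subalgebras one has to use $\|T\|$ rather than $\|T\|\cdot\|T^{-1}\|$, where $T^{-1}$ is defined on the image of $T$:

\begin{prop}\label{example}
Let $\Gamma=\bigoplus_{\mathbb N}\Z_3$. For all $n$ and $\varepsilon>0$ there is an injective algebra homomorphism $T:A(\Z_2^n)\to A(\Gamma)$ with $\|T\|\cdot\|T^{-1}\|<1+\varepsilon$.
\end{prop}

Thus the lower bound for this product in [CW, Theorem 1] must be read as a statement about maps taking characters to characters, which are the maps treated in its proof. Such maps can be studied in every $L^s$ norm. For a finitely supported function $f$ on $\Gamma$ write $\widehat f(\gamma)=\sum_y f(y)\gamma(y)$, $\gamma\in\widehat\Gamma$, so that $\|f\|_{A(\Gamma)}=\|\widehat f\|_1$.

\begin{defi}
Let $1\le s\le\infty$. For an injection $\sigma:G\to\Gamma$ let $T_\sigma f$ equal $f\circ\sigma^{-1}$ on $\sigma(G)$ and $0$ elsewhere. The distortion of $\sigma$ is $\|T_\sigma\|\cdot\|T_\sigma^{-1}\|$, where functions on both groups are normed by $f\mapsto\|\widehat f\|_s$. The infimum of the distortions is denoted by $d_s(G,\Gamma)$. For a torsion abelian group $\Gamma'$ we write $\Gamma'\prec_s\Gamma$ if $d_s(G,\Gamma)$ is bounded over the finite subgroups $G$ of $\Gamma'$.
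\end{defi}

The relation $\prec_1$ is the local representability of Vilenkin systems considered in [CW].

\begin{thm}\label{dist}
Let $G$ be finite, $1\le s\le\infty$ and $\theta=|\frac1s-\frac12|$. Suppose that either

(a) $|\Gamma|=|G|$, $\Delta=\max_q|r_q(G)-r_q(\Gamma)|$, and $M$ is the exponent of $G\times\Gamma$; or

(b) $\Gamma$ has no finite exponent, $\Delta=\delta(G,\Gamma)$, and $M$ is the exponent of $G$.

\noindent Then
$$
2^{\,\theta\Delta/11}\le d_s(G,\Gamma)\le \Lambda^{16\Delta},
$$
where $\Lambda=C_s$ depends only on $s$ if $1<s<\infty$, and $\Lambda=C\log 2M$ with an absolute $C$ if $s\in\{1,\infty\}$. Moreover, whenever $m\Gamma=0$, $m\ge2$ and $|\Gamma|\ge|G|$,
$$
\ind(G,\Gamma)^{\theta/(22\log m)}\le d_s(G,\Gamma)\le\ind(G,\Gamma).
$$
\end{thm}

For $1<s<\infty$, $s\ne2$, this determines $\log d_s(G,\Gamma)$ in cases (a) and (b) up to a factor depending on $s$ alone. It leads to a classification of all Vilenkin systems, bounded or not, which contains [CW, Theorem 2].

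\begin{thm}\label{class}
Let $\Gamma'$ be a torsion abelian group, $\Gamma$ an infinite abelian group and $s\ne2$. If $s\in\{1,\infty\}$, or if $\Gamma$ has finite exponent, then $\Gamma'\prec_s\Gamma$ if and only if $\sum_q e_q(\Gamma',\Gamma)<\infty$. In all other cases $\Gamma'\prec_s\Gamma$ if and only if $\sup_q e_q(\Gamma',\Gamma)<\infty$.
\end{thm}

These questions go back to Pe{\l}czy\'nski's problem [P] on the Walsh and trigonometric systems, settled by Wojciechowski [W] for $s=1,\infty$ and by Sanders [S1] for the other $s\neq2$. For $G=\Z_q^n$ and $\Gamma$ of finite exponent with $r_q(\Gamma)<\infty$, Czuron and Wojciechowski [CW] showed that $d_1(G,\Gamma)\to\infty$. Their rate is $(\log\log n)^{1/4}$ for $p$-groups and $(\log\log\log n)^{1/4}$ for groups without $p$-torsion, and they asked whether finite exponent is needed. The best earlier bound for general homomorphisms known to us is $\|T\|\ge n^{1/4-o(1)}$, due to Sanders [S1], again for finite exponent. He also obtained exponential bounds, with a base depending on $q$, for the maps $T_\sigma$ when $1\le s<2$ and $\Gamma$ has no $p$-torsion.

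An exponential bound for general homomorphisms was claimed in an early version of [S1] and then withdrawn. As explained at the end of that paper, the Balog--Szemer\'edi--Gowers theorem finds a structured piece of the graph associated with $T$, but this piece may project onto a very small part of $G$. Sanders proposed a decomposition conjecture as a way to recover the bound. We do not use or settle that conjecture.

The route from the norm to the additive energy of a graph, and from there to sums of dilates, is taken from [S1] (see also [S2]); the role of the energy was noticed in [HW]. We add two ingredients. Lemma \ref{slab}, applied to Cartesian powers, removes the difficulty with projections. Lemma \ref{key} detects elements of order $p^\alpha$ in an arbitrary group with no loss depending on $\alpha$.

The proof of Theorem \ref{main} is self-contained. For the other theorems we quote two results. The first is the classical sampling inequality (see [Z, Chapter X, \S7]).

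\begin{thm}[Marcinkiewicz--Zygmund]\label{mz}
For $1<s<\infty$ there is $C_s\ge2$ such that, for every $b\ge1$ and every polynomial $P(z)$ of degree less than $b$,
$$
C_s^{-1}\|P\|_{L^s(\T)}\le\Big(\frac1b\sum_{\zeta^b=1}|P(\zeta)|^s\Big)^{1/s}\le C_s\|P\|_{L^s(\T)} .
$$
\end{thm}

For $s\in\{1,\infty\}$ the same holds with $C\log 2b$ in place of $C_s$, where $C\ge2$ is absolute. Indeed, with $D(z)=1+z+\dots+z^{b-1}$ we have $P(z)=\int_\T P(w)D(z\bar w)\,dw=\frac1b\sum_\zeta P(\zeta)D(z\bar\zeta)$, and the mean of $|D|$ over $\T$, or over any rotation of the $b$-th roots of unity, is $O(\log 2b)$.

The second result, from [GS], is used only for $s\in\{1,\infty\}$ in Theorem \ref{class}.

\begin{thm}[Green--Sanders]\label{gs}
Let $S$ be a finite subset of a discrete abelian group with $\|\widehat{\one_S}\|_1\le K$. Then $\one_S=\sum_{j=1}^L\pm\one_{C_j}$, where the $C_j$ are cosets of subgroups and $L\le\exp\exp(O(K^4))$.
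\end{thm}

{\bf Remark.} Two things are left open. The best constant in place of $1/44$ is not determined; the inclusion $\{0,1\}^n\subset\Z^n$ shows that it is at most $\log(4/\pi)<0.35$. Also, for $s=1$ the bounds on $\log d_1$ in Theorem \ref{dist} differ by a factor of order $\log\log M$. This factor cannot be removed from the upper bound, since by [K], [MPS] every embedding $T:A(\Z_p)\to A(\Z)$ has $\|T\|\ge\|T1\|\ge c\log p$. We have not been able to decide whether embeddings $A(\Z_p^n)\to A(\Z)$ must have norm at least $(\log p)^{cn}$.

\section{Auxiliary Results}

We start with the facts about $r_q$ that we need. They are verified in the Appendix.

\begin{lemat}\label{groups}
(i) $r_q(\Gamma)$ is the dimension over $\Z_p$ of $V_q(\Gamma)=\{y\in p^{\alpha-1}\Gamma: py=0\}$. In particular $r_q(\Gamma^N)=Nr_q(\Gamma)$.

(ii) A finite abelian group $H$ embeds in $\Gamma$ if and only if $r_q(H)\le r_q(\Gamma)$ for all $q$.

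(iii) The least index of a subgroup of $G$ which embeds in $\Gamma$ is $\ind(G,\Gamma)$, and for every $m\ge1$
$$
\log\ind(G,\Gamma)\le\delta(G,\Gamma)\log m+\log|mG| .
$$
\end{lemat}

The additive energy $\En(S)=\|\widehat{\one_S}\|_4^4$ of a finite set $S$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $S$. The fibres of $S\subset\Gamma\times G$ are the sets $S_x=\{y:(y,x)\in S\}$, $x\in G$. We call $S$ a \emph{graph} if it is finite and non-empty and its fibres are pairwise disjoint.

The next lemma bounds the energy of a union of fibres of equal size, however large the remaining fibres may be.

\begin{lemat}\label{slab}
Let $S\subset\Gamma\times G$ be finite and $\|\widehat{\one_S}\|_1\le K$. Suppose that $|S_x|=w\ge1$ for all $x$ in a non-empty set $B\subset G$, and put $S'=S\cap(\Gamma\times B)$. Then
$$
\En(S')\ge\frac{|B|}{|G|}\,K^{-4}\,|S'|^3 .
$$
\end{lemat}

\begin{proof}
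Fix $\gamma\in\widehat\Gamma$, let $u_x=\widehat{\one_{S_x}}(\gamma)$, and consider the following functions on $\widehat G$:
$$
F(\chi)=\widehat{\one_S}(\gamma,\chi)=\sum_{x\in G}u_x\chi(x),\qquad
F'(\chi)=\widehat{\one_{S'}}(\gamma,\chi)=\sum_{x\in B}u_x\chi(x).
$$
Put $W=\|F\|_1$, $V=\|F'\|_2^2=\sum_{x\in B}|u_x|^2$ and $Q=\|F'\|_4^4$. Each $u_x$ is a Fourier coefficient of $F$, so $|u_x|\le W$ and $\|F\|_2\le|G|^{1/2}W$. By H\"older's inequality,
$$
V=\langle F',F\rangle\le\|F'\|_4\|F\|_{4/3}\le Q^{1/4}\|F\|_1^{1/2}\|F\|_2^{1/2}\le (Q|G|)^{1/4}W .
$$
We also have $V\le|B|w^2$. Writing $V=V^{1/5}V^{4/5}$ we get
$$
V\le(|B||G|w^2)^{1/5}Q^{1/5}W^{4/5}.
$$
Now let $\gamma$ vary. We have $\int V=|B|w$, $\int Q=\En(S')$ and $\int W\le K$. Another application of H\"older's inequality gives $(|B|w)^5\le|B||G|w^2\,\En(S')K^4$. Since $|S'|=|B|w$, this is the assertion.
\end{proof}

From now on random variables take finitely many values, and $\HH$ is Shannon entropy. We use its submodularity in this form: if each of $A,B$ determines $E$, then
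\begin{equation}\label{sub}
\HH(A,B)+\HH(E)\le\HH(A)+\HH(B).
\end{equation}
For variables $U,V$ with values in an abelian group let
$$
\rho(U,V)=\HH(U'-V')-\HH(U')\ge0,
$$
where $U',V'$ are independent and distributed as $U,V$. For independent $U,V,W$ we have the Ruzsa and Kaimanovich--Vershik inequalities (cf.\ [T], [GGMT1])
\begin{equation}\label{tri}
\rho(U,W)\le\rho(U,V)+\rho(V,W),\qquad \rho(U,V+W)\le\rho(U,V)+\rho(U,W).
\end{equation}
The first is \eqref{sub} for $A=(U-V,V-W)$, $B=(U,W)$, $E=U-W$. The second is \eqref{sub} for $A=(U-V,W)$, $B=(U-W,V)$, $E=U-V-W$. Further, for every homomorphism $\pi$,
\begin{equation}\label{hom}
\rho(U,V)-\rho(\pi U,\pi V)\ge\max\{0,\ \HH(V\mid\pi V)-\HH(U\mid\pi U)\}.
\end{equation}
Indeed, for independent $U,V$ the left side equals $\HH(U-V\mid\pi(U-V))-\HH(U\mid\pi U)$. Conditioning also on $V$, or on $U$, shows that the first term is at least $\HH(U\mid\pi U)$, and at least $\HH(V\mid\pi V)$.

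Lemma \ref{bsg} is a version of the entropic Balog--Szemer\'edi--Gowers lemma ([T], [GGMT1, Lemma A.2]). Lemma \ref{dil} is a version of [GGMT2, Lemma A.3], the entropic form of an estimate of Bukh [B]. We include the proofs in order to keep track of the constants.

\begin{lemat}\label{bsg}
If $S$ is finite and non-empty and $\En(S)\ge2^{-\ell}|S|^3$, then there is a random variable $X$ with values in $S$ such that
$$
\log|S|-\HH(X)+5\rho(X,X)\le11\ell .
$$
\end{lemat}

\begin{proof}
Let $h=\log|S|$ and let $(X_1,X_2,X_3,X_4)$ be a uniformly chosen solution of $x_1+x_2=x_3+x_4$ in $S$. Its entropy is at least $3h-\ell$. Given $\Sigma=X_1+X_2$, the variables $X_1,X_3$ are independent and identically distributed. Hence
$$
3h-\ell\le\HH(X_1,X_2)+\HH(X_3\mid\Sigma)\le2h+\HH(X_1\mid\Sigma).
$$
Each of the pairs $(X_1,X_3)$, $(X_2,X_4)$ determines $X_1-X_3$, so \eqref{sub} gives $\HH(X_1-X_3)\le4h-(3h-\ell)$. Therefore
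$$
h-\HH(X_1\mid\Sigma)\le\ell,\qquad \HH(X_1-X_3\mid\Sigma)-\HH(X_1\mid\Sigma)\le2\ell .
$$
Add five times the second inequality to the first. By averaging, $X_1$ conditioned on a suitable value of $\Sigma$ has the required property.
\end{proof}

\begin{lemat}\label{dil}
For every integer $m\ge2$ we have $\rho(X,mX)\le5\rho(X,X)\log m$.
\end{lemat}

\begin{proof}
Put $\psi(a)=\rho(X,aX)$ and $k=\psi(1)$, and let $X,X',X''$ be independent copies. Apply \eqref{sub} to $A=(X-aX'-X'',\,X''-X')$, $B=(X,X')$ and $E=X-(a+1)X'$. Since $\HH(A,B)=3\HH(X)$, we obtain, using \eqref{tri},
$$
\psi(a+1)\le\rho(X,aX'+X'')+k\le\psi(a)+2k .
$$
In particular $\psi(2)\le3k$ and $\psi(3)\le5k$. By \eqref{tri} and \eqref{hom},
$$
\psi(2a)\le\rho(X,2X)+\rho(2X,2aX)\le3k+\psi(a).
$$
So $\psi(m)\le\psi(\lfloor m/2\rfloor)+5k$ for $m\ge4$, and induction finishes the proof.
\end{proof}

\begin{lemat}\label{key}
Let $X=(Y,Z)$ take values in $\Gamma\times\Z_q^n$, $q=p^\alpha$, and suppose that $Y$ determines $Z$. Then
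$$
\HH(p^{\alpha-1}Z)\le r_q(\Gamma)\log p+\rho(X,pX).
$$
\end{lemat}

\begin{proof}
Let $\pi(y,z)=(y,pz)$, and put
$$
X_j=p^jX,\qquad \rho_j=\rho(X_j,X_{j+1}),\qquad h_j=\HH(X_j\mid\pi X_j).
$$
Multiplication by $p$ is $\pi$ followed by $(y,z)\mapsto(py,z)$. Applying \eqref{hom} to each of these two homomorphisms we get
$$
\rho_{j+1}\le\rho(\pi X_j,\pi X_{j+1})\le\rho_j-(h_{j+1}-h_j).
$$
Thus the sequence $\rho_j+h_j$ is non-increasing. As $Y$ determines $X$, we have $h_0=0$, and so
\begin{equation}\label{mono}
\rho_{\alpha-1}+h_{\alpha-1}\le\rho(X,pX).
\end{equation}
Write $X_{\alpha-1}=(U,V)$ and let $U'$ be a copy of $U$ independent of $(U,V)$. Since $pV=0$, we have $\pi X_{\alpha-1}=(U,0)$ and $X_\alpha=(pU,0)$. Hence
$$
\rho_{\alpha-1}+h_{\alpha-1}=\HH(U-pU',V)-\HH(U)\ge\HH(V)+\HH(pU)-\HH(U),
$$
where we used $\HH(U-pU'\mid V)\ge\HH(U-pU'\mid U,V)=\HH(pU)$. Given $pU$, the variable $U\in p^{\alpha-1}\Gamma$ lies in a single coset of $V_q(\Gamma)$. So $\HH(U)-\HH(pU)\le r_q(\Gamma)\log p$ by Lemma \ref{groups}(i). As $V=p^{\alpha-1}Z$, the lemma follows from \eqref{mono}.
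\end{proof}

We now combine the last three lemmas.

\begin{lemat}\label{comb}
Let $S\subset\Gamma\times G$ be a graph with $\En(S)\ge2^{-\ell}|S|^3$. Suppose that its non-empty fibres have equal size and that there are at least $2^{-\beta}|G|$ of them.

(i) If $G=\Z_q^n$, then $n\le r_q(\Gamma)+11\ell+\beta$.

(ii) If $m\Gamma=0$ and $m\ge2$, then $\log|mG|\le11\ell\log m+\beta$.
\end{lemat}

\begin{proof}
Take $X=(Y,Z)$ from Lemma \ref{bsg} and let $\eta=\log|S|-\HH(X)\ge0$. Since $S$ is a graph, $Y$ determines $Z$. By Lemma \ref{dil}, for every integer $a\ge2$,
\begin{equation}\label{eleven}
\eta+\rho(X,aX)\le11\ell\log a .
\end{equation}
If $w$ is the size of the non-empty fibres, then $\HH(Z)\ge\HH(X)-\log w\ge\log|G|-\beta-\eta$. Multiplication by an integer $b$ has kernel of size $|G|/|bG|$, so
\begin{equation}\label{spread}
\HH(bZ)\ge\log|bG|-\beta-\eta .
\end{equation}
In case (i) take $b=p^{\alpha-1}$ and $a=p$. Lemma \ref{key}, \eqref{eleven} and \eqref{spread} give $n\log p\le(r_q(\Gamma)+11\ell)\log p+\beta$, which implies the claim.

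In case (ii) let $X'=(Y',Z')$ be an independent copy of $X$. Then $X-mX'=(Y,Z-mZ')$ determines both $X$ and $mZ'$. Hence $\rho(X,mX)=\HH(mZ)$, and we take $a=b=m$ in \eqref{eleven} and \eqref{spread}.
\end{proof}

The last lemma serves for the upper bounds. If a finite abelian group $F$ has a subgroup $H$ with $F/H\cong\Z_b$, we say that $F$ and $H\times\Z_b$ are joined by a \emph{step of size $b$}. Steps may be taken in either direction, and isomorphic groups are identified. Splitting off one factor at a time, we see that
\begin{equation}\label{merge}
H\times\Z_{b_1\cdots b_k}\quad\text{and}\quad H\times\Z_{b_1}\times\dots\times\Z_{b_k}
\end{equation}
are joined by at most $k$ steps, whose sizes are among the $b_i$.

\begin{lemat}\label{chain}
In case (a) of Theorem \ref{dist}, the groups $G$ and $\Gamma$ are joined by at most $4\Delta$ steps, each of size at most $M$.
\end{lemat}

Its proof is also postponed to the Appendix.

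\section{Proof of Theorem \ref{main}}

\begin{proof}
Part A. We prove the lower bounds. The functions $T\one_{\{x\}}$, $x\in G$, are non-zero idempotents of $A(\Gamma)\subset c_0(\Gamma)$ whose pairwise products vanish. So they are the indicators of the fibres of a graph $S\subset\Gamma\times G$, and no fibre is empty. Every $\chi\in\widehat G$ has norm $1$ in $A(G)$, and $\widehat{\one_S}(\gamma,\chi)=\widehat{T\chi}(\gamma)$. Averaging over $\chi$ we get
$$
\|\widehat{\one_S}\|_1\le\|T\| .
$$

Consider the graph $S^N\subset\Gamma^N\times G^N$. It satisfies $\|\widehat{\one_{S^N}}\|_1\le\|T\|^N$. The size of its fibre over $(x_1,\dots,x_N)$ depends only on how many times each element of $G$ occurs among the $x_i$. So the fibres have at most $(N+1)^{|G|}$ different sizes. Put $\beta=|G|\log(N+1)$, and choose $B\subset G^N$ with $|B|\ge2^{-\beta}|G|^N$ over which all fibres have the same size. By Lemma \ref{slab}, the graph $S^N\cap(\Gamma^N\times B)$ satisfies the hypotheses of Lemma \ref{comb} with
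$$
\ell=4N\log\|T\|+\beta .
$$

Suppose first that $G=\Z_q^n$. Lemma \ref{comb}(i) gives
$$
Nn\le Nr_q(\Gamma)+44N\log\|T\|+12\beta .
$$
Since $\beta/N\to0$ as $N\to\infty$, we obtain $n\le r_q(\Gamma)+44\log\|T\|$. A general $G$ contains $\Z_q^n$ with $n=r_q(G)$, and the functions supported on this subgroup form an isometric copy of $A(\Z_q^n)$ in $A(G)$. Restricting $T$ to it, for each $q$, we conclude that
$$
\delta(G,\Gamma)\le44\log\|T\| .
$$

If $m\Gamma=0$, then Lemma \ref{comb}(ii) gives, in the same way and for every $G$, that $\log|mG|\le44\log m\,\log\|T\|$. By Lemma \ref{groups}(iii),
$$
\log\ind(G,\Gamma)\le88\log m\,\log\|T\| .
$$

\vskip3mm
Part B. We prove the upper bound. Let $H$ be a subgroup of $G$ of index $I=\ind(G,\Gamma)$, identified with a subgroup of $\Gamma$. Choose representatives $x_1,\dots,x_I$ of $G/H$. As $|\Gamma|\ge|G|$, there are $y_1,\dots,y_I\in\Gamma$ distinct modulo $H$. Define the injection $\sigma(x_j+h)=y_j+h$ and the kernel
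$$
k(\gamma,\chi)=\sum_{x\in G}\gamma(\sigma(x))\overline{\chi(x)} .
$$
Then $T_\sigma$ is an injective algebra homomorphism, and
$$
\widehat{T_\sigma f}(\gamma)=\int k(\gamma,\chi)\widehat f(\chi)\,d\chi,\qquad
\widehat f(\chi)=\int\overline{k(\gamma,\chi)}\,\widehat{T_\sigma f}(\gamma)\,d\gamma .
$$
The kernel vanishes unless $\gamma$ and $\chi$ agree on $H$. So, as a function of either variable, it is supported on a set of measure $1/|H|$, and it has $L^2$ norm $|G|^{1/2}$. Its $L^1$ norm in either variable is therefore at most $I^{1/2}$. By Schur's test, for every $1\le s\le\infty$,
\begin{equation}\label{upper}
\|T_\sigma\|\le I^{1/2},\qquad\|T_\sigma^{-1}\|\le I^{1/2}
\end{equation}
in the $L^s$ norms. The case $s=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
On $\Z_3$ take the functions $u=(1,-1,0)$ and $v=(1,1,-1)$. The moduli of the transforms of $u,u^2,v,v^2$ are
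$$
(0,\sqrt3,\sqrt3),\quad(2,1,1),\quad(1,2,2),\quad(3,0,0).
$$
Let $g=u^{\otimes a}\otimes v^{\otimes b}\in A(\Z_3^{a+b})$, where $a,b\ge1$. It takes the values $0,1,-1$. So, if $\chi$ is the non-trivial character of $\Z_2$, the formula $T_0(c_0+c_1\chi)=c_0g^2+c_1g$ defines an injective algebra homomorphism on $A(\Z_2)$.

The transform of $g^2$ is supported on the characters whose last $b$ coordinates are trivial. This set carries the fraction $5^{-b}$ of the $L^1$ norm of $\widehat g$. Hence
$$
|c_0|\,\|g^2\|+(1-2\cdot5^{-b})|c_1|\,\|g\|\le\|c_0g^2+c_1g\|\le|c_0|\,\|g^2\|+|c_1|\,\|g\| .
$$
Moreover $\|g^2\|/\|g\|=(2/\sqrt3)^a(3/5)^b$. By Dirichlet's approximation theorem this ratio can be made arbitrarily close to $1$ with $b$ arbitrarily large. Since $\|c_0+c_1\chi\|=|c_0|+|c_1|$, for any $0<\eta<1$ we can arrange that $(1-\eta)\mu\|f\|\le\|T_0f\|\le\mu\|f\|$ for all $f$, with some $\mu>0$.

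All these norms are $L^1$ norms. Applying the last inequalities in one variable at a time, we see that $T=T_0^{\otimes n}$ satisfies $\|T\|\cdot\|T^{-1}\|\le(1-\eta)^{-n}$. Its image lies in $A(\Z_3^{(a+b)n})\subset A(\Gamma)$, and it remains to take $\eta$ small.
\end{proof}

\section{Proofs of Theorems \ref{dist} and \ref{class}}

\begin{proof}[Proof of Theorem \ref{dist}]
Part A. For the lower bounds we may assume $s\ne2$. Let $\sigma:G\to\Gamma$ have distortion $K$, and let $S=\{(\sigma(x),x):x\in G\}$. For $\gamma\in\widehat\Gamma$ we have $T_\sigma((\gamma\circ\sigma)f)=\gamma\,T_\sigma f$, and multiplication by $\gamma$ merely translates the transform. So multiplication by $\gamma\circ\sigma$ has norm at most $K$ on the functions on $G$, normed by $\|\widehat f\|_s$. This operator is its own transpose for the pairing $\sum_xf(x)g(x)$, so the same bound holds for the conjugate exponent $s'$.

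Let $t=\min(s,s')<2$. Applying the operator to $f=1$ gives $\|\widehat{\gamma\circ\sigma}\|_t\le K|G|^{1-1/t}$. Since $\widehat{\one_S}(\gamma,\chi)=\widehat{\gamma\circ\sigma}(\chi)$, we get
\begin{equation}\label{lt}
\|\widehat{\one_S}\|_t\le K|S|^{1-1/t}.
\end{equation}
By Parseval's identity and H\"older's inequality, $|S|^{4-t}\le\|\widehat{\one_S}\|_t^{2t}\,\En(S)^{2-t}$. As $\theta=(2-t)/(2t)$, this and \eqref{lt} yield
$$
\En(S)\ge K^{-1/\theta}|S|^3 .
$$
Thus Lemma \ref{comb} applies with $\beta=0$ and $\ell=\theta^{-1}\log K$. It applies equally to the restriction of $\sigma$ to any subgroup $\Z_q^n$, whose distortion is at most $K$. Part (i) of the lemma now gives $\delta(G,\Gamma)\le11\ell$. In case (a) we use this also for $\sigma^{-1}$. In both cases $K\ge2^{\theta\Delta/11}$. If $m\Gamma=0$, then part (ii) and Lemma \ref{groups}(iii) give $\log\ind(G,\Gamma)\le22\ell\log m$, which is the remaining lower bound.

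\vskip3mm
Part B. The bound $d_s(G,\Gamma)\le\ind(G,\Gamma)$ follows from \eqref{upper}. For the other upper bound we may assume $\Delta\ge1$, since otherwise $G$ embeds in $\Gamma$.

Let $H$ be a finite subgroup of an abelian group $F$, and let $x\in F$ have order $b'$ modulo $H$, where $b\le b'\le\infty$. Suppose that $f(h+jx)=c_{h,j}$ for $h\in H$, $0\le j<b$, and that $f$ vanishes elsewhere. Then
$$
\widehat f(\gamma)=P_\xi(\gamma(x)),\qquad\text{where}\quad\xi=\gamma|_H,\quad P_\xi(z)=\sum_{h,j}c_{h,j}\,\xi(h)z^j .
$$
Under the Haar measure $\xi$ is uniform on $\widehat H$. Given $\xi$, the number $\gamma(x)$ is uniform on a rotation of the $b'$-th roots of unity, or on $\T$ if $b'=\infty$. We compare $\|\widehat f\|_s$ with the norm of $(\xi,z)\mapsto P_\xi(z)$ in $L^s(\widehat H\times\T)$, which depends only on the numbers $c_{h,j}$.

1) If $b'=b$, the two norms agree within a factor $\Lambda_b$, by Theorem \ref{mz} and the comment after it. Here $\Lambda_b=C_s$ for $1<s<\infty$, and $\Lambda_b=C\log2b$ otherwise.

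2) If $b'$ is infinite, or large enough in terms of $b$, they agree within a factor $2$. This is because polynomials of degree less than $b$ and of norm $1$ are equicontinuous.

Applying 1) to both ends of a step of size $b\le M$, we get a bijection between them of distortion at most $\Lambda^4$. Distortion is submultiplicative under composition, so case (a) follows from Lemma \ref{chain}.

In case (b) write $G=\bigoplus_{i\ge1}\Z_{a_i}$ with $a_{i+1}\mid a_i$, and put $H=\bigoplus_{i>\Delta}\Z_{a_i}$ and $R=a_1\cdots a_\Delta\le M^\Delta$. Then $r_q(H)=\max\{r_q(G)-\Delta,0\}\le r_q(\Gamma)$ for all $q$, so we may regard $H$ as a subgroup of $\Gamma$. By \eqref{merge}, $d_s(G,H\times\Z_R)\le\Lambda^{4\Delta}$. The orders of the elements of $\Gamma/H$ are not bounded. So 1) and 2) give
$$
d_s(H\times\Z_R,\Gamma)\le(2\Lambda_R)^2\le(2\Delta\Lambda)^2\le\Lambda^{4\Delta},
$$
and $d_s(G,\Gamma)\le\Lambda^{8\Delta}$.
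\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $G$ range over the finite subgroups of $\Gamma'$. Any finitely many of them generate a finite subgroup. Hence $\delta(G,\Gamma)$ is bounded exactly when $\sup_qe_q(\Gamma',\Gamma)<\infty$, and $\ind(G,\Gamma)$ is bounded exactly when $\sum_qe_q(\Gamma',\Gamma)<\infty$. By Theorem \ref{dist} and \eqref{upper}, it remains only to show that for $s\in\{1,\infty\}$ the number $\ind(G,\Gamma)$ is bounded in terms of the distortion $K$ of an injection $\sigma:G\to\Gamma$.

Let $S=\{(\sigma(x),x):x\in G\}$. By \eqref{lt} and Theorem \ref{gs}, $\one_S=\sum_{j\le L}\pm\one_{C_j}$, where $C_j$ is a coset of a subgroup $H_j$ and $L$ is bounded in terms of $K$. Classify the points of $S$ by the cosets which contain them. We get a set of indices $J$ such that
$$
A=\bigcap_{j\notin J}C_j\setminus\bigcup_{j\in J}C_j\subset S,\qquad|A|\ge2^{-L}|G| .
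$$
Let $H_0=\bigcap_{j\notin J}H_j$, so that $|H_0|\ge|A|$, and let $n_j=[H_0:H_0\cap H_j]\le\infty$ for $j\in J$. Put $t_0=1$ and $t_{i+1}=2Lt_i^L$. For some $i\le L$ no $n_j$ lies in $(t_i,t_{i+1}]$. Let $H$ be the intersection of $H_0$ with all those $H_j$, $j\in J$, for which $n_j\le t_i$. Then $[H_0:H]\le t_i^L$.

Fix $a\in A$. The coset $a+H$ lies in every $C_j$ with $j\notin J$, and it misses every $C_j$ with $j\in J$, $n_j\le t_i$. For the other $j\in J$ we have $[H:H\cap H_j]\ge n_j/t_i^L>2L$. So an invariant mean on $H$ gives mass greater than $1/2$ to $(A-a)\cap H$. As $A$ is finite, $H$ is finite and $A$ contains more than half of $a+H$. Therefore $H\subset S-S$.

Since $\sigma$ is an injective function, the only element of $S-S$ with a zero coordinate is $0$. Thus $H$ embeds in both $G$ and $\Gamma$, and $\ind(G,\Gamma)\le|G|/|H|\le2^Lt_L^L$.
\end{proof}

\section{Appendix}

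Here we prove the two lemmas on abelian groups. The facts behind them are classical (cf.\ [M, Chapter II]).

\begin{proof}[Proof of Lemma \ref{groups}]
If $H=\bigoplus_i\Z_{a_i}$ is finite, then $\dim V_q(H)$ is the number of $i$ with $q\mid a_i$. An embedding of $H$ in $\Gamma$ maps $V_q(H)$ into $V_q(\Gamma)$.

Conversely, suppose that $\dim V_q(H)\le\dim V_q(\Gamma)$ for all $q$. It is enough to embed each primary part $\bigoplus_i\Z_{p^{\alpha_i}}$ of $H$, where $\alpha_1\ge\alpha_2\ge\dots\ge1$. We have $\dim V_{p^{\alpha_i}}(\Gamma)\ge i$, so we can choose successively linearly independent elements $p^{\alpha_i-1}y_i\in V_{p^{\alpha_i}}(\Gamma)$. The homomorphism sending the $i$-th generator to $y_i$ kills no element of order $p$, so it is injective.

The spaces $V_{p^\alpha}(\Gamma)$ decrease with $\alpha$. So this criterion, applied to $H=\Z_q^n$, gives (i), and then it becomes (ii).

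For a finite $H$ we have $|H|=\prod_qp^{\,r_q(H)}$. The numbers $\min\{r_q(G),r_q(\Gamma)\}$ are non-increasing in $\alpha$ and almost all zero, so they equal $r_q(H)$ for some finite $H$. By (ii), this is the largest group which embeds in both $G$ and $\Gamma$, and $|G|/|H|=\ind(G,\Gamma)$. Finally, split the sum $\sum_qe_q(G,\Gamma)\log p$ according to whether $q$ divides $m$. The terms with $q\mid m$ contribute at most $\delta(G,\Gamma)\log m$. The others contribute at most the sum of $r_q(G)\log p$ over the same $q$, which is $\log|mG|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
All sequences of integers below are eventually equal to $1$. We first claim that if $c_{i+1}\mid c_i'\mid c_i$ for all $i\geq1$, then $F=\bigoplus_i\Z_{c_i}$ has a subgroup isomorphic to $\bigoplus_i\Z_{c_i'}$ with cyclic quotient.

Let $x_i$ be the generators of $F$, and let $F'$ be generated by the elements $y_i=(c_i/c_i')x_i-x_{i+1}$. Since $c_i'y_i=0$, the group $F'$ is a quotient of $\bigoplus_i\Z_{c_i'}$. Modulo $F'$ we have $x_{i+1}=(c_i/c_i')x_i$. So $F/F'$ is generated by $x_1$ and has order at most $\prod_ic_i/c_i'$. Hence $|F'|\ge\prod_ic_i'$, which proves the claim.

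Write $G=\bigoplus_i\Z_{a_i}$ and $\Gamma=\bigoplus_i\Z_{a_i'}$, where $a_{i+1}\mid a_i$ and $a'_{i+1}\mid a'_i$. Put $g_i=\gcd(a_i,a_i')$ and $H=\bigoplus_i\Z_{g_i}$. If $q\mid a_{i+\Delta}$, then $r_q(G)\ge i+\Delta$, so $r_q(\Gamma)\ge i$ and $q\mid a_i'$. Thus $a_{i+\Delta}\mid g_i$. The groups
$$
G_j=\bigoplus_i\Z_{\lcm(a_{i+j},\,g_i)},\qquad0\le j\le\Delta,
$$
therefore satisfy $G_0=G$ and $G_\Delta=H$. By the claim, for $1\le j\le\Delta$ the group $G_j$ embeds in $G_{j-1}$ with a cyclic quotient. The order $b_j$ of this quotient is at most the exponent of $G$.

So $\Delta$ steps join $G$ to $H\times\Z_{b_1}\times\dots\times\Z_{b_\Delta}$. By \eqref{merge}, at most $\Delta$ further steps lead to $H\times\Z_{|G|/|H|}$. The same argument joins $\Gamma$ to the same group, because $|\Gamma|=|G|$.
\end{proof}

\end{document}
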